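\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{coro}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1.}\ }
\newcommand{\eop}{\hfill$\square$\medskip}

\title{\bf A Gumbel Limit Forces the Asymptotic Independence of the Sum and Maximum of Gaussian Variables with Arbitrary Correlations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a centered Gaussian vector with unit variances and an arbitrary correlation matrix $\Sigma$, we prove that the usual Gumbel limit of the maximum is enough, by itself, to make the maximum asymptotically independent of the sum of squares and of every polynomial of bounded degree. No condition on the entries or the eigenvalues of $\Sigma$ is needed, and the sum need not be asymptotically normal. Without a Gumbel limit, we bound the distance from independence in dimension $p$ by a constant times $\lambda_{\max}(\Sigma)\log p/\sqrt{\tr(\Sigma^2)}$ and show that this order cannot be improved. We also give a necessary and sufficient condition valid for all $\Sigma$. The results are applied to the one-sample mean test for non-Gaussian data.
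\end{abstract}

\section{Introduction}\label{sec:intro}

Procedures that merge a sum-type statistic with a max-type statistic are usually calibrated as if the two were independent. This paper studies when that is justified. Let $Z=(Z_1,\dots,Z_p)^T\sim N(0,\Sigma)$, where $\Sigma=\Sigma_p=(\sigma_{ij})$ is a possibly singular correlation matrix, and put $S_p=\sum_{i=1}^pZ_i^2$ and $M_p=\max_{1\le i\le p}Z_i^2$. We measure the dependence between two random variables by
\[
\Delta(U,V)=\sup_{x,y}\big|P(U\le x,V\le y)-P(U\le x)P(V\le y)\big|,
\]
and call them asymptotically independent if $\Delta\to0$. This notion does not depend on centering or scaling, and does not presuppose limit laws.

\subsection{Dependence Between Sum and Maximum}

The problem goes back to \citet{CT78} for independent variables. \citet{Hsing95} treated strongly mixing stationary sequences, and \citet{HH96} and \citet{MQ00} treated the linear sum and the one-sided maximum of a stationary Gaussian sequence.

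The starting point of our work is the paper of \citet{FJLL}, who dispensed with stationarity. Their Theorem 1 is a central limit theorem for $S_p$. Their Theorem 2 states that $M_p-2\log p+\log\log p$ converges in distribution to
\[
F(x)=\exp\{-\pi^{-1/2}e^{-x/2}\}
\]
under a sparsity condition on the correlations, which holds in particular if, for some constants $\varrho$ and $C$,
\begin{equation}\label{eq:F1}
\max_{i<j}|\sigma_{ij}|\le\varrho<1\quad\text{and}\quad\max_i\sum_{j=1}^p\sigma_{ij}^2\le(\log p)^C.
\end{equation}
Their main result, Theorem 3, gives the asymptotic independence of $S_p$ and $M_p$ when \eqref{eq:F1} holds together with
\begin{gather}
\lambda_{\max}(\Sigma)=o(\sqrt p/\log p),\label{eq:F2}\\
p^{-1/2}(\log p)^C=o(\lambda_{\min}(\Sigma)),\qquad \lambda_{\max}(\Sigma)/\lambda_{\min}(\Sigma)=O(p^\tau)\ \text{ for some }\tau<1/4.\label{eq:F3}
\end{gather}
They left open the case of arbitrary covariance matrices and the case of non-normal variables.

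Subsequent results keep structural assumptions. \citet{CLF} consider the maximum and a quadratic form of independent sub-Gaussian variables, and \citet{LYW} consider correlated errors in a factor model. Both assume eigenvalues bounded away from zero and infinity. \citet{Shi} isolates the inclusion--exclusion argument behind many proofs in this area. For the linear sum and the one-sided maximum of a Gaussian vector, he obtains independence under \eqref{eq:F1} alone.

We show that the hypotheses on $\Sigma$ can be removed altogether: whenever $M_p-b_p$ converges to $F$ for some constants $b_p$, the sum and the maximum are asymptotically independent. In particular, the conclusion of Theorem 2 of \citet{FJLL} implies the conclusion of their Theorem 3. We also show that \eqref{eq:F2} suffices on its own, as a consequence of a finite-sample bound of optimal order.

\subsection{Combination Tests in High Dimensions}

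Sum-type tests such as that of \citet{CQ10} are effective against many weak signals, while max-type tests such as that of \citet{CLX14} are effective against a few strong ones. \citet{XLWP16}, \citet{HXWP21} and \citet{FJLL} combine the two kinds and calibrate the combination through asymptotic independence. Each marginal null distribution has been studied under far more general dependence than the joint one; see \citet{WX22} for the sum and \citet{CCK13} for the maximum. Our results close much of this gap. \citet{JKW} recently used the Gaussian correlation inequality, which is also a main tool here, for the different purpose of bounding type I errors under arbitrary correlations.

We make three contributions.
(1) We prove that a Gumbel limit implies asymptotic independence of a Gaussian maximum, one-sided or two-sided, from all polynomials of bounded degree.
(2) For arbitrary $\Sigma$, we find the exact worst-case order of $\Delta(S_p,M_p)$ in terms of dimension and effective rank, and a necessary and sufficient condition for $\Delta(S_p,M_p)\to0$.
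(3) We transfer the two sufficient conditions to the one-sample mean test under moment assumptions only.

Section \ref{sec:main} states the Gaussian results, Section \ref{sec:app} gives the application, and Section \ref{sec:concl} contains closing comments. The proofs are in the supplementary material that follows.

\section{Asymptotic Independence of Sum and Maximum Under Arbitrary Correlations}\label{sec:main}

We write $\|A\|$ and $\|A\|_F$ for the spectral and Frobenius norms of a matrix, $N$ for a standard normal variable, and $\Lambda(x)=\exp(-e^{-x})$. Let $L_p$ denote either $\max_iZ_i$ or $\max_i|Z_i|$. Our first result uses a single assumption:
\begin{equation}\label{eq:G}
u_p(L_p-u_p)\to\Lambda\ \text{ in distribution, for some constants }u_p\to\infty.
\end{equation}
This is the usual normalization of a Gaussian maximum, in which the scaling constant is asymptotically equal to the centering constant.

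\begin{theorem}\label{thm:gumbel}
Under Assumption \eqref{eq:G}, for all fixed $m,d\ge1$,
\[
\sup\big|P(Q_1(Z)\le0,\dots,Q_m(Z)\le0,\ L_p\le y)-P(Q_1(Z)\le0,\dots,Q_m(Z)\le0)\,P(L_p\le y)\big|\to0
\]
as $p\to\infty$. The supremum is over all $y\in\R$ and all real polynomials $Q_1,\dots,Q_m$ on $\R^p$ of degree at most $d$.
\end{theorem}

\begin{coro}\label{cor:gumbel}
If $M_p-b_p\to F$ in distribution for some constants $b_p$, then $\Delta(S_p,M_p)\to0$. More generally, $\Delta(Z^TBZ,M_p)\to0$ uniformly over all $p\times p$ matrices $B$.
\end{coro}

\begin{remark}\rm
Any theorem giving \eqref{eq:G} now gives independence as well. For example, Theorem 2 of \citet{FJLL} covers the equicorrelated matrix with $\sigma_{ij}=(\log p)^{-2}$ for $i\ne j$. There $\lambda_{\max}(\Sigma)\sim p/(\log p)^2$, and the standardized sum has the non-normal limit $(N^2-1)/\sqrt2$. The Gumbel limit of \citet{HJPQ} for sparsely equicorrelated fields gives examples with $\sum_j\sigma_{ij}^2$ of order $\sqrt p$. The theorem of \citet{Berman} for stationary sequences gives back the classical independence of the linear sum and the maximum when the correlation at lag $n$ is $o(1/\log n)$. Since the centering in \eqref{eq:G} is free, exceedances may also occur in clusters, and correlations may approach one.
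\end{remark}

The proof does not use inclusion--exclusion. It shows that the Gumbel law is a case of near equality in the Gaussian correlation inequality. Jensen's inequality then forces the events $\{L_p\le y\}$ to be noise sensitive in the sense of \citet{BKS}, whereas level sets of polynomials are noise stable.

Next we drop Assumption \eqref{eq:G}. The following bound holds for every $p$ and every $\Sigma$.

\begin{theorem}\label{thm:bound}
Let $B$ be a symmetric matrix with $A=\Sigma^{1/2}B\Sigma^{1/2}\ne0$, and put $T=(Z^TBZ-\tr A)/(\sqrt2\|A\|_F)$. For every Borel set $\mathcal B\subset\R$ and every $y\in(0,\infty]$,
\begin{equation}\label{eq:stein}
\big|P(T\in\mathcal B,\,M_p\le y)-P(N\in\mathcal B)P(M_p\le y)\big|\le7\,\frac{\|A\|}{\|A\|_F}\,EM_p .
\end{equation}
Consequently $\Delta(Z^TBZ,M_p)\le28\,\|A\|\log(ep)/\|A\|_F$. In particular,
\begin{equation}\label{eq:rate}
\Delta(S_p,M_p)\le\frac{28\log(ep)}{\sqrt{r(\Sigma)}},\qquad\text{where } r(\Sigma)=\frac{\tr(\Sigma^2)}{\lambda_{\max}(\Sigma)^2}.
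\end{equation}
\end{theorem}

Because $\tr(\Sigma^2)\ge p$, condition \eqref{eq:F2} makes the right side of \eqref{eq:rate} tend to zero. So either of \eqref{eq:F1} and \eqref{eq:F2} is sufficient without the other, and \eqref{eq:F3} is never needed. The next theorem shows that the rate in Theorem \ref{thm:bound} cannot be improved, and that the scale in Corollary \ref{cor:gumbel} cannot be left arbitrary.

\begin{theorem}\label{thm:sharp}
\begin{itemize}
\item[(i)] There is an absolute constant $c>0$ with the following property. For all integers $n,r\ge1$ and $p=nr$, some $p\times p$ correlation matrix whose nonzero eigenvalues all equal $n$, so that $r(\Sigma)=r$, satisfies
\[
\Delta(S_p,M_p)\ge c\min\{1,\ \log(ep)/\sqrt r\}.
\]
\item[(ii)] There are correlation matrices $\Sigma_p$ and constants $b_p$ such that $(M_p-b_p)/2\to F$ in distribution and $\liminf_p\Delta(S_p,M_p)>0$.
\end{itemize}
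\end{theorem}

\begin{remark}\rm
Let $1\le r\le p$ be integers. By \eqref{eq:rate} and part (i), the largest value of $\Delta$ over correlation matrices of dimension at most $p$ with $r(\Sigma)\ge r$ is of exact order $\min\{1,\log(ep)/\sqrt r\}$. The threshold for the effective rank is therefore $(\log p)^2$. Taking $r$ of this order in (i) gives a sum that is asymptotically normal but not asymptotically independent of the maximum.
\end{remark}

Finally, asymptotic independence is always decided by a single covariance. Put $T_p=(S_p-p)/\sqrt{2\tr(\Sigma^2)}$ and $U_p=F_p(M_p)$, where $F_p$ is the distribution function of $M_p$.

\begin{theorem}\label{thm:iff}
There is an absolute constant $c>0$ such that, for every $p$ and every $\Sigma$,
\[
c\,\Delta(S_p,M_p)^4\le\Cov(T_p,U_p)\le4\,\Delta(S_p,M_p)^{1/2}.
\]
Hence $S_p$ and $M_p$ are asymptotically independent if and only if $\Cov(T_p,U_p)\to0$.
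\end{theorem}

Theorem \ref{thm:iff} is a quantitative form of the principle of \citet{Lehmann} that uncorrelated, positively quadrant dependent variables are independent.

\section{Application: Testing a High-Dimensional Mean}\label{sec:app}

\citet{FJLL} obtain the independence of their one-sample, two-sample and regression statistics by approximating each pair by a Gaussian sum and maximum. Corollary \ref{cor:gumbel} can replace their Theorem 3 at that step. Here we treat data that need not be normal and need not be a linear transform of independent components.

Let $X_1,\dots,X_n$ be i.i.d.\ in $\R^p$ with mean $\mu$ and covariance matrix $\Sigma$, where $n=n_p$. In this section $\Sigma$ may have any positive diagonal part $D$, and $R=D^{-1/2}\Sigma D^{-1/2}$. To test $H_0:\mu=0$, consider
\[
T_{sum}=\sum_{k\ne l}X_k^TX_l,\qquad T_{max}=n\max_{1\le i\le p}\bar X_i^2/\hat\sigma_{ii},
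\]
where $\bar X_i$ and $\hat\sigma_{ii}$ are the sample mean and variance of the $i$th coordinate. The first statistic is of the type introduced by \citet{CQ10}. Under $H_0$, put
\[
K_1=E(X_1^TX_2)^4/\|\Sigma\|_F^4,\qquad K_2=E\|D^{-1/2}X_1\|_\infty^4+(\log p)^2,
\]
and assume that, as $p\to\infty$,
\begin{equation}\label{eq:mom}
K_1+K_2(\log p)^6=o(n^{2/3}).
\end{equation}

\begin{theorem}\label{thm:test}
Assume $H_0$ and \eqref{eq:mom}. Then $\Delta(T_{sum},T_{max})\to0$ if either
\begin{itemize}
\item[(i)] $T_{max}-b_p\to F$ in distribution for some constants $b_p$; or
\item[(ii)] $\lambda_{\max}(\Sigma)\log p=o(\|\Sigma\|_F)$.
\end{itemize}
\end{theorem}

Let $P_S$ and $P_M$ be the $p$-values of the two tests, computed from approximations to their null distribution functions that are uniformly consistent in probability.

\begin{coro}\label{cor:test}
Under the conditions of Theorem \ref{thm:test}, $(P_S,P_M)$ converges in distribution to a pair of independent uniform variables on $[0,1]$. In particular, the test that rejects when $\min\{P_S,P_M\}<1-\sqrt{1-\alpha}$ has asymptotic size $\alpha$.
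\end{coro}

Thus, under \eqref{eq:mom}, the combined test is valid as soon as the Gumbel calibration of the max-type test is valid and the sum-type test is correctly calibrated, whether by a normal limit or otherwise.

\section{Concluding Remarks}\label{sec:concl}

For Gaussian vectors, the independence of sum and maximum needs no assumption beyond the Gumbel limit that is already used to calibrate the maximum. Three points remain open.

1. Theorem \ref{thm:gumbel} gives no rate of convergence. Theorem \ref{thm:bound} gives one, but it is informative only when $\|A\|EM_p$ is small compared with $\|A\|_F$.

2. Convergence of $(M_p-b_p)/a$ to $F$ implies independence for $a=1$ and does not for $a=2$. We have not classified the other values of $a$.

3. Condition \eqref{eq:mom} was chosen to keep the proof short, and we do not claim that it is optimal. We have considered only the null hypothesis.

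\newpage
\setcounter{section}{0}
\setcounter{equation}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theequation}{S.\arabic{equation}}
\renewcommand{\thelemma}{S.\arabic{lemma}}

\begin{center}
{\Large\bf SUPPLEMENTARY MATERIAL}
\end{center}

\section{Technical Proofs}

Let $\gamma$ be the standard Gaussian measure on $\R^p$, with density $\varphi$, and let $\bar\Phi(y)=P(N>y)$. Let $g,g'$ be independent with law $\gamma$, and take $Z=\Sigma^{1/2}g$. Let $\V$ be the set of distinct rows of $\Sigma^{1/2}$, with their negatives adjoined when the maximum is two-sided. These are unit vectors. For $v\in\V$ and $\A\subset\V$, write
\[
Z_v=\ip vg,\qquad\eta_v=\ip v{g'},\qquad L_\A(z)=\max_{v\in\A}\ip vz,\qquad L(z)=L_\V(z),
\]
with $L_\emptyset=-\infty$. An omitted argument is $g$, so that $L=L_p$. The maximum $L$ is attained at an almost surely unique $v^*\in\V$. The variable $\eta_{v^*}$ is standard normal and independent of $g$.

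We use three published results.
\begin{itemize}
\item[(R)] \citep{Royen} If $f_1,\dots,f_k\ge0$ are even and log-concave, then $\int\prod_jf_j\,d\gamma\ge\prod_j\int f_j\,d\gamma$. This follows from the Gaussian correlation inequality for symmetric convex sets by integrating over level sets.
\item[(N)] \citep{Nelson} If $0<\rho<1$ and $\mathcal C$ is a Borel set, then
\[
E\big[P(\rho g+\sqrt{1-\rho^2}\,g'\in\mathcal C\mid g)^2\big]\le\gamma(\mathcal C)^{2/(1+\rho^2)}.
\]
\item[(CW)] \citep{CW} If $Q$ is a polynomial of degree at most two with $EQ(g)^2\ge1$, then $P(|Q(g)|\le\epsilon)\le C\epsilon^{1/2}$ for all $\epsilon>0$, where $C$ is an absolute constant.
\end{itemize}

\subsection{Proof of Theorem \ref{thm:gumbel} and Corollary \ref{cor:gumbel}}

We need four lemmas. The first is a weighted form of an argument of \citet{Nazarov}; see also \citet{CCK15}.

\begin{lemma}\label{lem:naz}
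For each $v\in\V$, let $w_v\ge0$ be an integrable function of $g-Z_vv$. Then $E[w_{v^*}I(L>y)]/\bar\Phi(y)$ is nondecreasing in $y$. Consequently, for $y\ge0$ and $\epsilon>0$,
\begin{equation}\label{eq:naz}
E[w_{v^*}I(y<L\le y+\epsilon)]\le\epsilon(1+y+\epsilon)\,E[w_{v^*}I(L>y)].
\end{equation}
Also, $P(L_\A>y)/\bar\Phi(y)$ is nondecreasing in $y$ for every $\A\subset\V$.
\end{lemma}

\pf{Lemma \ref{lem:naz}}
Up to a null set, $v^*=v$ if and only if
\[
Z_v>\ell_v:=\max_{v'\ne v}\frac{\ip{v'}{g-Z_vv}}{1-\ip{v}{v'}}.
\]
The pair $(w_v,\ell_v)$ is independent of $Z_v$. Therefore
\[
\frac{E[w_{v^*}I(L>y)]}{\bar\Phi(y)}=\sum_{v\in\V}E\Big[w_v\min\Big\{1,\frac{\bar\Phi(\ell_v)}{\bar\Phi(y)}\Big\}\Big],
\]
which is nondecreasing. It follows that the left side of \eqref{eq:naz} is at most $1-\bar\Phi(y+\epsilon)/\bar\Phi(y)$ times $E[w_{v^*}I(L>y)]$. The normal hazard rate at $t\ge0$ is at most $1+t$, and this gives \eqref{eq:naz}. For the last claim, take $w_v=1$ and replace $\V$ by $\A$.
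\eop

The second lemma says that convex sets of measure close to one are almost positively correlated, even without symmetry. It is a variant of the inequality of \citet{NT} for centered convex sets, and the doubling argument in its proof is the one used there and by \citet{Milman}.

\begin{lemma}\label{lem:gci}
Let $\mathcal K_1,\dots,\mathcal K_k\subset\R^p$ be closed convex sets with $q_j=1-\gamma(\mathcal K_j)\le1/48$. Then
\[
\gamma\Big(\bigcap_{j=1}^k\mathcal K_j\Big)\ge\prod_{j=1}^k\big(1-q_j-8q_j^{3/2}\big).
\]
\end{lemma}

\pf{Lemma \ref{lem:gci}}
Put $\beta_j=\inf_{\theta\in\R^p}\int_{\mathcal K_j}e^{\ip\theta x}\gamma(dx)$.

{\it Step 1: $\gamma(\bigcap_j\mathcal K_j)\ge\prod_j\beta_j$.} For a log-concave $f:\R^p\to[0,1]$, define
\[
\mathcal Df(x)=\int f\Big(\frac{x+z}{\sqrt2}\Big)f\Big(\frac{x-z}{\sqrt2}\Big)\gamma(dz).
\]
By Pr\'ekopa's theorem, $\mathcal Df$ is again log-concave. For fixed $x$, the integrand is even and log-concave in $z$. Rotation invariance of $\gamma\otimes\gamma$, followed by (R) in the variable $z$, gives $(\int\prod_jf_j\,d\gamma)^2\ge\int\prod_j\mathcal Df_j\,d\gamma$. Iterating $s$ times and writing $n=2^s$, we obtain
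\begin{equation}\label{eq:double}
\gamma\Big(\bigcap_j\mathcal K_j\Big)^n\ge\int\prod_j\mathcal D^sI_{\mathcal K_j}\,d\gamma.
\end{equation}
Since $\gamma(\mathcal K_j)>1/2$, the origin is an interior point of $\mathcal K_j$. Hence the infimum $\beta_j$ is attained at some $\theta_j$, and
\[
\psi_j(x)=\beta_j^{-1}I_{\mathcal K_j}(x)e^{\ip{\theta_j}x}\varphi(x)
\]
is a bounded probability density with mean zero and finite nonsingular covariance. Let $\psi_{j,n}$ be the density of $n^{-1/2}$ times the sum of $n$ independent vectors with density $\psi_j$. The function $(\mathcal Df)\varphi$ is the density of the image of $f\gamma\otimes f\gamma$ under $(a,b)\mapsto(a+b)/\sqrt2$. Therefore, almost everywhere,
\[
\mathcal D^sI_{\mathcal K_j}(x)\,\varphi(x)=\beta_j^n\,e^{-\sqrt n\ip{\theta_j}x}\,\psi_{j,n}(x).
\]
By the local central limit theorem, $\psi_{j,n}$ is bounded below on the unit ball, uniformly in large $n$. So the right side of \eqref{eq:double} is at least $ce^{-C\sqrt n}\prod_j\beta_j^n$, with $c,C>0$ independent of $n$. Take $n$th roots and let $s\to\infty$.

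{\it Step 2: a lower bound for $\beta_j$.} Write $\ip\theta x=t\xi$, where $t\ge0$ and $\xi$ is standard normal under $\gamma$. H\"older's inequality on the complement of $\mathcal K_j$ gives
\[
\int_{\mathcal K_j}\xi\,d\gamma\ge-2q_j^{3/4},\qquad\int_{\mathcal K_j}\xi_+^2\,d\gamma\ge\frac12-\sqrt{3q_j}\ge\frac14.
\]
Since $e^a\ge1+a+a_+^2/2$ for all real $a$, we get $\beta_j\ge\inf_t(1-q_j-2tq_j^{3/4}+t^2/8)=1-q_j-8q_j^{3/2}$.
\eop

For the rest of this subsection, assume \eqref{eq:G}. Write $u=u_p$, $y(x)=u+x/u$ and $G_p=u(L-u)$, and let $G$ have distribution function $\Lambda$. The next lemma shows that, far in the upper tail, all exceedances belong to one cluster on which the independent field $\eta$ is almost constant. The proof perturbs the field by a small independent copy, a device familiar from the study of log-correlated fields \citep{BL}.

\begin{lemma}\label{lem:cluster}
For $\theta>0$, let $\mathcal E(x,\theta)$ be the event that some $v\in\V$ satisfies $Z_v>y(x)$ and $|\eta_v-\eta_{v^*}|>\theta$. Then
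\[
\lim_{x\to\infty}\limsup_{p\to\infty}e^xP(\mathcal E(x,\theta))=0.
\]
\end{lemma}

\pf{Lemma \ref{lem:cluster}}
By the symmetry $g'\mapsto-g'$, it is enough to treat the event $\mathcal E^+$ defined with $\eta_v-\eta_{v^*}>\theta$. Fix $a>0$ and put $s=(a+1)/\theta$. For large $p$, let $\kappa=(1-s^2/u^2)^{1/2}$ and $\tilde g=\kappa g+(s/u)g'$, which has law $\gamma$. Define
\[
\tilde G_p=u(L(\tilde g)-u),\qquad G_p^*=u(\ip{v^*}{\tilde g}-u)=\kappa G_p-u^2(1-\kappa)+s\eta_{v^*}.
\]
Then $\tilde G_p\ge G_p^*$. In distribution, $\tilde G_p\to G$ and $G_p^*\to G+\zeta$, where $\zeta\sim N(-s^2/2,s^2)$ is independent of $G$. Note that $Ee^\zeta=1$ and $Ee^{2\zeta}=e^{s^2}$. Using $t-t^2/2\le1-e^{-t}\le t$ for $t\ge0$, we find for each $w\in\R$ that
\begin{equation}\label{eq:gap}
\lim_{p\to\infty}P(G_p^*\le w<\tilde G_p)=P(G>w)-P(G+\zeta>w)\le\tfrac12e^{s^2-2w}.
\end{equation}

Suppose that $\mathcal E^+$ occurs with witness $v$, and that $G_p\le x+a$ and $|\eta_{v^*}|\le a$. Then $x<G_p\le x+a$, and
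\[
\tilde G_p-G_p^*\ge\kappa u(Z_v-L)+s(\eta_v-\eta_{v^*})\ge-a+s\theta=1.
\]
Also $|G_p^*-x|\le C_0:=a+1+s^2+sa$ for large $p$. Hence $G_p^*\le x+j<\tilde G_p$ for some integer $j$ with $|j|\le C_0+1$. By \eqref{eq:gap} and the independence of $\eta_{v^*}$ and $G_p$,
\[
\limsup_{p\to\infty}P(\mathcal E^+)\le e^{-x-a}+e^{-x}P(|N|>a)+C(a,\theta)e^{-2x}.
\]
Multiply by $e^x$, let $x\to\infty$, and then let $a\to\infty$.
\eop

The last lemma splits $\V$ into many pieces whose exceedance probabilities add up to hardly more than $-\log\Lambda(x)=e^{-x}$.

\begin{lemma}\label{lem:partition}
Fix $x\in\R$ and an integer $k\ge2$. For all large $p$ there is a deterministic partition of $\V$ into possibly empty sets $\A_1,\dots,\A_k$ such that
\[
P(L_{\A_j}>y(x))\le\frac{e^{-x}}k\Big(1+\frac2k\Big),\qquad j=1,\dots,k.
\]
\end{lemma}

\pf{Lemma \ref{lem:partition}}
{\it Step 1: if $v^{**}$ is an independent copy of $v^*$, then $E|\ip{v^*}{v^{**}}|\to0$.} Let $z$ be a deterministic unit vector. Since $L(g\pm z)\ge L(g)\pm\ip{v^*}z$, we have
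\[
|\ip{v^*}z|\le\max\{L(g+z),L(g-z)\}-L(g).
\]
The density of $g\pm z$ with respect to $\gamma$ has second moment $e$. So, for $\epsilon>0$,
\[
P(|L(g\pm z)-u|>\epsilon)\le\{e\,P(|L-u|>\epsilon)\}^{1/2}\to0
\]
uniformly in $z$, by \eqref{eq:G}. As $|\ip{v^*}z|\le1$, this gives $\sup_zE|\ip{v^*}z|\to0$. Now condition on $v^{**}$.

{\it Step 2: a random partition.} Divide $\R$ into intervals $J_1,\dots,J_k$ of standard normal measure $1/k$, and set $\A_j=\{v:\eta_v\in J_j\}$. This partition is a function of $g'$ only. Let $\mathcal S(x_0)$ be the event that some $v$ with $Z_v>y(x_0)$ lies in a different piece from $v^*$. On this event, either $\mathcal E(x_0,\theta)$ occurs, or $G_p>x_0$ and $\eta_{v^*}$ is within $\theta$ of one of the $k-1$ division points. Thus
\[
P(\mathcal S(x_0))\le P(\mathcal E(x_0,\theta))+k\theta P(G_p>x_0).
\]
Take $\theta=1/(4k^3)$. By Lemma \ref{lem:cluster}, we can fix $x_0>x$ so that $P(\mathcal S(x_0))\le e^{-x_0}/(2k^2)$ for all large $p$. By Markov's inequality, with probability at least $1/2$,
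\begin{equation}\label{eq:split}
P(\mathcal S(x_0)\mid g')\le e^{-x_0}/k^2.
\end{equation}

Next let $m_v=P(G_p>x_0,\,v^*=v)$ and
\[
\pi_j=P(G_p>x_0,\,v^*\in\A_j\mid g')=\sum_vm_vI(\eta_v\in J_j).
\]
Then $E\pi_j\to(1-\Lambda(x_0))/k$, which is strictly less than $e^{-x_0}/k$. The Hermite expansion of $I_{J_j}$ shows that $|\Cov(I(\eta_v\in J_j),I(\eta_{v'}\in J_j))|\le|\ip v{v'}|$. Hence $\Var(\pi_j)\le E|\ip{v^*}{v^{**}}|\to0$ by Step 1. So, with probability tending to one, $\pi_j\le e^{-x_0}/k$ for all $j$.

{\it Step 3: lowering the level.} For large $p$, fix a value of $g'$ for which both this bound and \eqref{eq:split} hold. If $L_{\A_j}>y(x_0)$, then $G_p>x_0$, and either $v^*\in\A_j$ or $\mathcal S(x_0)$ occurs. The resulting deterministic partition therefore satisfies
\[
P(L_{\A_j}>y(x_0))\le e^{-x_0}(1+1/k)/k.
\]
By Lemma \ref{lem:naz}, replacing $x_0$ by $x$ multiplies this probability by at most $\bar\Phi(y(x))/\bar\Phi(y(x_0))$. This ratio tends to $e^{x_0-x}$ because $u\to\infty$, and the lemma follows.
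\eop

\pf{Theorem \ref{thm:gumbel}}
Fix $x\in\R$ and $\rho\in(0,1)$. Put $\lambda=e^{-x}$, $g_\rho=\rho g+\sqrt{1-\rho^2}\,g'$ and
\[
H=P(L(g_\rho)\le y(x)\mid g).
\]

{\it Step 1: $E|H-e^{-\lambda}|\to0$.} Let $k=k_p\to\infty$ so slowly that the deterministic partitions of Lemma \ref{lem:partition} exist for all large $p$. Define
\[
q_j=P(L_{\A_j}(g_\rho)>y(x)\mid g),\qquad W=\sum_{j=1}^kq_j.
\]
Then $\limsup EW\le\lambda$. By (N),
\[
E\sum_{j=1}^kq_j^2\le k(2\lambda/k)^{2/(1+\rho^2)}\to0,
\]
so $\max_jq_j\to0$ in probability. Given $g$, each event $\{L_{\A_j}(g_\rho)\le y(x)\}$ says that $g'$ lies in a closed convex set. Lemma \ref{lem:gci} and the tightness of $W$ now give
\begin{equation}\label{eq:H}
H\ge e^{-W}-o_P(1).
\end{equation}
On the other hand, $EH\to e^{-\lambda}$ by \eqref{eq:G}. Since $H$ and $e^{-W}$ are bounded, \eqref{eq:H} implies $\limsup Ee^{-W}\le e^{-\lambda}$. Together with $\limsup EW\le\lambda$, this yields
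\[
\limsup_{p\to\infty}E\big[e^{-W}-e^{-\lambda}+e^{-\lambda}(W-\lambda)\big]\le0.
\]
The expression in brackets is nonnegative, and it is bounded away from zero when $W$ is bounded away from $\lambda$. Hence $W\to\lambda$ in probability. By \eqref{eq:H}, $E(e^{-\lambda}-H)_+\to0$. As $EH\to e^{-\lambda}$, the claim follows.

{\it Step 2: polynomials are noise stable.} We recall the argument of \citet{Kane}. Let $Q$ be a polynomial of degree at most $d$. The function $t\mapsto Q(g\cos t+g'\sin t)$ is a trigonometric polynomial of degree at most $d$. It either vanishes identically or has at most $2d$ zeros in $[0,2\pi)$. Its law is invariant under shifts of $t$, so the expected number of isolated zeros in $[0,\arccos\rho]$ is at most $d\arccos(\rho)/\pi$. Let $h(z)$ be the indicator that $Q_i(\Sigma^{1/2}z)\le0$ for all $i\le m$. It follows that
\[
P(h(g_\rho)\ne h(g))\le md\arccos(\rho)/\pi.
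\]

{\it Step 3: conclusion.} Replacing $h(g_\rho)$ by $h(g)$ and then conditioning on $g$, we get
\[
\big|\Cov\big(I(L(g_\rho)\le y(x)),\,h(g_\rho)\big)\big|\le E|H-EH|+md\arccos(\rho)/\pi.
\]
The left side does not depend on $\rho$, because $g_\rho$ has law $\gamma$. The right side does not depend on the polynomials. Letting $p\to\infty$ and then $\rho\uparrow1$ proves the theorem at the level $y(x)$, for each fixed $x$. Moving the level from $y$ to $y'>y$ changes the covariance by at most $P(y<L\le y')$. Since $\Lambda$ is continuous, a finite grid of values of $x$ gives uniformity in $y$.
\eop

\pf{Corollary \ref{cor:gumbel}}
Since $M_p\ge0$ and $F$ is positive everywhere, $b_p\to\infty$. Put $u_p=(b_p-\log\pi)^{1/2}$ and $L_p=M_p^{1/2}$. For fixed $x$ and large $p$,
\[
P(u_p(L_p-u_p)\le x)=P(M_p-b_p\le2x-\log\pi+x^2/u_p^2)\to\Lambda(x).
\]
So \eqref{eq:G} holds, and Theorem \ref{thm:gumbel} applies with $m=1$ and $d=2$.
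\eop

\subsection{Proof of Theorem \ref{thm:bound}}

We combine Stein's method with Gaussian integration by parts, as in \citet{NP09}. The use of this combination for asymptotic independence is developed by \citet{Tudor}. Lemma \ref{lem:naz} controls the term that comes from the maximum.

\pf{Theorem \ref{thm:bound}}
Let $L=M_p^{1/2}$, $m=(EL^2)^{1/2}\ge1$ and $\sigma=\sqrt2\|A\|_F$, so that $T=(g^TAg-\tr A)/\sigma$. Let $h:\R\to[0,1]$ be continuous. The Stein equation $f'(t)-tf(t)=h(t)-Eh(N)$ has a $C^1$ solution with $|f|\le\sqrt{\pi/2}$ and $|f'|\le2$ \citep[Lemma 2.4]{CGS}.

Fix $y,\epsilon>0$. Let $\psi$ equal $1$ on $(-\infty,y]$, equal $0$ on $[y+\epsilon,\infty)$, and be linear in between. We have $\nabla T=2Ag/\sigma$, and $\nabla L=v^*$ almost everywhere. Apply the identity $E[(g^TAg-\tr A)V(g)]=E\ip{Ag}{\nabla V(g)}$ to $V=f(T)\psi(L)$. This gives
\begin{align}
E[(h(T)-Eh(N))\psi(L)]={}&E\Big[f'(T)\psi(L)\Big(1-\frac{2|Ag|^2}{\sigma^2}\Big)\Big]\nonumber\\
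&-\frac1\sigma E\big[f(T)\psi'(L)\ip{Ag}{v^*}\big].\label{eq:ibp}
\end{align}
The variable $2|Ag|^2/\sigma^2$ has mean one and variance $8\tr(A^4)/\sigma^4\le4\|A\|^2/\sigma^2$. So the first term on the right is at most $4\|A\|/\sigma$ in absolute value.

For the second term, put $w_v=|\ip{A(g-Z_vv+yv)}{v}|$. Then $w_{v^*}$ and $|\ip{Ag}{v^*}|$ differ by at most $\|A\|\,|L-y|$. By \eqref{eq:naz},
\begin{align*}
\limsup_{\epsilon\downarrow0}E\big|\psi'(L)\ip{Ag}{v^*}\big|&\le(1+y)E[w_{v^*}I(L>y)]\\
&\le E\big[(1+L)\{L(Ag)+\|A\|L\}\big].
\end{align*}
Adding to $Ag$ an independent centered Gaussian vector with covariance $\|A\|^2I_p-A^2$ produces a copy of $\|A\|g$. Since $L(\cdot)^2$ is convex, Jensen's inequality gives $EL(Ag)^2\le\|A\|^2m^2$. By the Cauchy--Schwarz inequality, the last display is at most $2\|A\|m(1+m)\le4\|A\|m^2$. Letting $\epsilon\downarrow0$ in \eqref{eq:ibp}, we obtain
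\[
\big|E[(h(T)-Eh(N))I(L\le y)]\big|\le\big(4+4\sqrt{\pi/2}\big)\frac{m^2\|A\|}{\sigma}\le7m^2\frac{\|A\|}{\|A\|_F}.
\]
By Lusin's theorem, the bound extends from continuous $h$ to indicators of Borel sets. Letting $y\to\infty$ covers $y=\infty$. This proves \eqref{eq:stein}.

Using \eqref{eq:stein} once at $y$ and once at $\infty$ gives $\Delta(T,M_p)\le14\|A\|EM_p/\|A\|_F$. Finally, $P(M_p>t)\le pe^{-t/2}$, so $EM_p\le2\log(ep)$. Taking $B=I_p$ gives \eqref{eq:rate}.
\eop

\subsection{Proof of Theorem \ref{thm:sharp}}

\pf{Theorem \ref{thm:sharp}(i)}
Here $c$ and $C$ are positive absolute constants that may change from line to line. Let $g\sim N(0,I_r)$, let $O_1,\dots,O_n$ be $r\times r$ orthogonal matrices, and stack $O_1g,\dots,O_ng$ to form $Z$. Then $\Sigma$ has unit diagonal and the stated eigenvalues. Moreover,
\[
S_p=n|g|^2,\qquad L:=M_p^{1/2}=|g|\,e^{Y},\qquad Y=\log\max_k\|O_k\omega\|_\infty,
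\]
where $\omega=g/|g|$ is uniform on the sphere and independent of $|g|$. Let $\mathcal Q(h)=\sup_zP(z<Y\le z+h)$.

{\it Step 1: $\Delta(S_p,M_p)\ge c\,\mathcal Q(r^{-1/2})$.} Let $a$ be the median of $|g|$ and $h=r^{-1/2}$. By the central limit theorem, $c_0=\inf_rP(|g|>ae^h)$ is positive. For $y=ae^{z+h}$,
\begin{align*}
P(|g|\le a,\,L\le y)&\ge\tfrac12P(Y\le z+h),\\
P(|g|>a,\,L\le y)&\le\tfrac12P(Y\le z+h)-c_0P(z<Y\le z+h).
\end{align*}
Half the difference of the two left sides equals $P(|g|\le a,L\le y)-P(|g|\le a)P(L\le y)$. This proves the claim.

Since $\mathcal Q$ is nondecreasing and subadditive, it remains to choose the $O_k$ so that
\begin{equation}\label{eq:conc}
\mathcal Q(C/\log(ep))\ge1/8.
\end{equation}
For $r=1$ this is trivial, as $Y=0$. Let $r\ge2$, and let $n_0$ be a large absolute constant.

{\it Step 2: the case $n\le n_0r$.} Take every $O_k=I_r$. By the classical Gumbel limit for independent normals, $\log\|g\|_\infty$ lies in some interval of length $C/\log(er)$ with probability at least $1/2$. Now $\log\|g\|_\infty=Y+\log|g|$ is a sum of independent terms, so the same is true of $Y$. Since $\log(ep)\le C\log(er)$, we get \eqref{eq:conc}.

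{\it Step 3: the case $n>n_0r$.} Let $J=\lfloor\log_2n\rfloor$, so that $\log(ep)\le CJ$. Put $t=\min\{1,(J/r)^{1/2}\}$, and define $z_j$ by $P(\|\omega\|_\infty>z_j)=2^{-j}$. The standard bound $P(|\omega_1|>z)\le2e^{-rz^2/2}$, together with $r<2^{J+1}$ and $z_J\le1$, gives $z_J\le2t$. In the other direction, if $n_0$ is large enough, then
\[
P(|\omega_1|>t/8)\ge P\Big(g_1^2>\frac{3J}{64},\ \sum_{i\ge2}g_i^2\le2r\Big)\ge\frac12P\Big(N^2>\frac{3J}{64}\Big)>2^{-J/2}.
\]
Thus $z_{\lceil J/2\rceil}\ge t/8\ge z_J/16$. By the pigeonhole principle, some $j$ with $1\le j<J$ satisfies $\log z_{j+1}-\log z_j\le C/J$.

Choose $O_1,\dots,O_{2^j}$ independently from Haar measure, and let the remaining $O_k$ equal $O_1$. Averaged over this choice, $e^Y$ is the maximum of $2^j$ independent copies of $\|\omega\|_\infty$. Hence
\[
P(z_j<e^Y\le z_{j+1})=(1-2^{-j-1})^{2^j}-(1-2^{-j})^{2^j}\ge\tfrac12-e^{-1}>\tfrac18.
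\]
Some realization of the matrices therefore satisfies \eqref{eq:conc}.
\eop

\pf{Theorem \ref{thm:sharp}(ii)}
{\it Step 1: a family of factor models.} Let $\nu$ be a compactly supported probability measure on $\R^{2m}$. Choose $a_1,a_2,\dots$ in its support so that the empirical measures of $a_1,\dots,a_p$ converge weakly to $\nu$. Let $\xi\sim N(0,I_{2m})$, and let $\varepsilon_1,\varepsilon_2,\dots$ be standard normal, all independent. With $u^2=2\log p$ and $p$ large, set
\[
Z_i=(1-|a_i|^2/u^2)^{1/2}\varepsilon_i+\ip{a_i}\xi/u,\qquad 1\le i\le p.
\]
Given $\xi$, the $Z_i$ are independent. The normal tail estimate gives, uniformly in $i$,
\[
pP(Z_i^2>2\log p-\log\log p+x\mid\xi)=\pi^{-1/2}e^{-x/2}\cosh(\ip{a_i}\xi)\,e^{-|a_i|^2/2}+o(1).
\]
Also, $S_p-p=u^{-2}\sum_i(\ip{a_i}\xi^2-|a_i|^2)+O_P(\sqrt p)$. Therefore, in distribution,
\begin{equation}\label{eq:factor}
\Big(\frac{u^2(S_p-p)}{p},\ M_p-2\log p+\log\log p\Big)\to\Big(\int(\ip a\xi^2-|a|^2)\,\nu(da),\ \Gamma+2\log W(\xi)\Big),
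\end{equation}
where $W(\xi)=\int\cosh(\ip a\xi)e^{-|a|^2/2}\nu(da)$, and $\Gamma\sim F$ is independent of $\xi$.

{\it Step 2: the choice of $\nu$.} Take $\nu=\nu_1\otimes\dots\otimes\nu_m$, where $\nu_j$ has density proportional to $\exp\{(3-2j)|a|^2/4\}$ on the disc $\{a\in\R^2:|a|\le\tau\}$. Write $\xi=(\xi_1,\dots,\xi_m)$ with $\xi_j\in\R^2$. The variables $e_j=|\xi_j|^2/2$ are independent and standard exponential.

The first coordinate of the limit in \eqref{eq:factor} is $\sum_js_j(e_j-1)$, where $s_j=\int|a|^2\nu_j(da)$. As $\tau\to\infty$, we have $s_1\to\infty$, while $s_2,\dots,s_m$ stay bounded. The formula for the Gaussian moment generating function also gives
\[
\log\{W(\xi)/W(0)\}\to\sum_{j=1}^m\frac{2e_j}{2j-1}.
\]
Let $p\to\infty$, then $\tau\to\infty$, then $m\to\infty$. A diagonal choice of $m=m_p$ and $\tau=\tau_p$ yields matrices $\Sigma_p$ and constants $\alpha_p>0$ and $b_p'$ such that
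\begin{equation}\label{eq:pair}
\big(\alpha_p(S_p-p),\ M_p-b'_p\big)\to\Big(e_1-1,\ \Gamma+4\sum_{j\ge1}\frac{e_j-1}{2j-1}\Big)\quad\text{in distribution}.
\end{equation}

{\it Step 3: identification of the limit.} The maximum of $n$ independent standard exponentials has the law of $\sum_{j\le n}e_j/j$. Hence, up to an additive constant, $\Gamma$ has the law of $4\sum_{j\ge1}(e'_j-1)/(2j)$, where the $e_j'$ are further independent standard exponentials. In the second coordinate of \eqref{eq:pair}, the even and odd denominators combine to give the law of $4\sum_{j\ge1}(e_j-1)/j$ plus a constant. This is the law of $2\Gamma$ plus a constant. So $(M_p-b_p)/2\to F$ for suitable $b_p$. The two limits in \eqref{eq:pair} have continuous laws and covariance $4$, so $\liminf\Delta(S_p,M_p)>0$.
\eop

\subsection{Proof of Theorem \ref{thm:iff}}

\pf{Theorem \ref{thm:iff}}
The variable $U_p$ is uniform on $[0,1]$. Put
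\[
H(x,w)=P(T_p\le x,U_p\le w)-wP(T_p\le x).
\]
The events $\{S_p\le s\}$ and $\{M_p\le y\}$ are symmetric convex sets in $g$. So $H\ge0$ by (R), and $\Delta:=\Delta(S_p,M_p)=\sup H$. Hoeffding's identity states that
\[
\Cov(T_p,U_p)=\int_\R\int_0^1H(x,w)\,dw\,dx.
\]
By Chebyshev's inequality, $H(x,w)\le\min\{\Delta,x^{-2}\}$. Integrating gives the upper bound $4\Delta^{1/2}$.

For the lower bound, (CW) gives
\[
|H(x,w)-H(x',w')|\le|w-w'|+C|x-x'|^{1/2}.
\]
So $H$ is continuous and attains its supremum at some $(x_0,w_0)$. Since $H(x_0,0)=H(x_0,1)=0$, we have $\Delta\le w_0\le1-\Delta$. On the rectangle $|w-w_0|\le\Delta/4$, $|x-x_0|\le(\Delta/(4C))^2$, we have $H\ge\Delta/2$. Integrating over this rectangle gives $\Cov(T_p,U_p)\ge c\Delta^4$.
\eop

\subsection{Proof of Theorem \ref{thm:test} and Corollary \ref{cor:test}}

We use Lindeberg's replacement method. For the two statistics separately, arguments of this kind appear in \citet{WX22} and \citet{CCK13}.

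\pf{Theorem \ref{thm:test}}
Put $\ell=\log(2p)$ and $\sigma=\sqrt2\|\Sigma\|_F$. For $x_1,\dots,x_n\in\R^p$, define
\[
Q=\frac1{n\sigma}\sum_{k\ne l}x_k^Tx_l,\qquad W=n^{-1/2}D^{-1/2}\sum_kx_k.
\]
Let $(Q^X,W^X)$ be their values at the data. Let $(Q',Z)$ be their values at independent $N(0,\Sigma)$ vectors $X_1',\dots,X_n'$, independent of the data.

{\it Step 1: the Gaussian pair.} We have $Z\sim N(0,R)$. With $T=(Z^TDZ-\tr\Sigma)/\sigma$, the difference $T-Q'=(n\sigma)^{-1}\sum_k(|X_k'|^2-\tr\Sigma)$ has mean zero and variance $1/n$. By (CW) and \eqref{eq:naz}, for $0<\delta<1$,
\begin{equation}\label{eq:anti}
\sup_xP(|T-x|\le\delta)+\sup_yP\big(\big|\|Z\|_\infty-y\big|\le\delta/\sqrt\ell\big)\le C\delta^{1/2}.
\end{equation}
Here we used $yP(\|Z\|_\infty>y)\le E\|Z\|_\infty\le C\sqrt\ell$.

{\it Step 2: replacement.} Fix $\delta\in(0,1)$. Put $\beta=\ell^{3/2}/\delta$ and $f(w)=\beta^{-1}\log\sum_i2\cosh(\beta w_i)$. Then $0\le f(w)-\|w\|_\infty\le\delta/\sqrt\ell$. For $j=1,2,3$, the $j$th derivative of $f$ in a direction $a$ is at most $C\beta^{j-1}\|a\|_\infty^j$ in absolute value. Let $\chi$ be a smooth nonincreasing function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and set
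\[
\Psi=\chi\big((Q-x)/\delta\big)\,\chi\big(\sqrt\ell\,(f(W)-y)/\delta\big).
\]
Replace the $X_k$ by the $X_k'$ one at a time. When $x_k$ is multiplied by $t$, both $Q$ and $W$ are affine in $t$, and the slope of $Q$ is $\zeta_k=2(n\sigma)^{-1}\sum_{l\ne k}x_k^Tx_l$. Hence the third derivative of $\Psi$ in $t$ is bounded by
\[
C_\delta\big(|\zeta_k|^3+\ell^{9/2}n^{-3/2}\|D^{-1/2}x_k\|_\infty^3\big).
\]
In the Taylor expansion at $t=0$, the terms of order at most two have the same expectation for $x_k=X_k$ and for $x_k=X_k'$.

By Jensen's inequality,
\begin{gather*}
E(X_1^TX_2')^4=3E(X_1^T\Sigma X_1)^2\le3E(X_1^TX_2)^4,\\
E(X_1'^TX_2')^4\le9\|\Sigma\|_F^4\le9E(X_1^TX_2)^4.
\end{gather*}
Given $x_k$, the terms of $\zeta_k$ are independent and centered. So $E\zeta_k^4\le CK_1/n^2$ at every stage of the replacement. Also, $E\|D^{-1/2}x_k\|_\infty^4\le CK_2$ for both choices of $x_k$. Summing over $k$, we see that $E\Psi$ changes in total by at most
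\[
C_\delta n^{-1/2}\big(K_1^{3/4}+\ell^{9/2}K_2^{3/4}\big).
\]
This tends to zero by \eqref{eq:mom}, uniformly in $x$ and $y$. Moreover,
\[
I(Q\le x,\ \|W\|_\infty\le y-\delta/\sqrt\ell)\le\Psi\le I(Q\le x+\delta,\ \|W\|_\infty\le y+\delta/\sqrt\ell).
\]
Using Step 1 and letting $\delta\downarrow0$, we obtain
\begin{equation}\label{eq:approx}
\sup_{x,y}\big|P(Q^X\le x,\|W^X\|_\infty\le y)-P(T\le x,\|Z\|_\infty\le y)\big|\to0.
\end{equation}

{\it Step 3: studentization.} By \eqref{eq:approx}, $\|W^X\|_\infty=O_P(\sqrt\ell)$. Symmetrization and the maximal inequality for Rademacher sums give
\[
E\max_i\Big|\frac1n\sum_k\frac{X_{ki}^2}{\sigma_{ii}}-1\Big|\le C(\ell K_2/n)^{1/2}.
\]
Therefore $\max_i|\hat\sigma_{ii}/\sigma_{ii}-1|=O_P((\ell K_2/n)^{1/2}+\ell/n)=o_P(1/\ell)$. It follows that $T_{max}^{1/2}=\|W^X\|_\infty+o_P(\ell^{-1/2})$. By \eqref{eq:anti}, the approximation \eqref{eq:approx} remains true with $T_{max}^{1/2}$ in place of $\|W^X\|_\infty$. Since $Q^X=T_{sum}/(n\sigma)$, we conclude that
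\[
\Delta(T_{sum},T_{max})=\Delta(Z^TDZ,\|Z\|_\infty^2)+o(1).
\]
In case (i), the same approximation gives $\|Z\|_\infty^2-b_p\to F$, and Corollary \ref{cor:gumbel} applies. In case (ii), apply Theorem \ref{thm:bound} with $B=D$, noting that $R^{1/2}DR^{1/2}$ has the same eigenvalues as $\Sigma$.
\eop

\pf{Corollary \ref{cor:test}}
By the preceding proof, the null distribution functions of $T_{sum}$ and $T_{max}$ are uniformly within $o(1)$ of continuous distribution functions $F_{S}$ and $F_{M}$, which depend on $p$. Hence $P_S=1-F_S(T_{sum})+o_P(1)$ and $P_M=1-F_M(T_{max})+o_P(1)$, and each is asymptotically uniform. Theorem \ref{thm:test} gives the joint limit. The rejection probability then tends to $1-(\sqrt{1-\alpha})^2=\alpha$.
\eop

\end{document}
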